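\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{conj}{Conjecture}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\N}{\mathbf N}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Sparse ergodic averages in $L^1$]{Sparse Ergodic Averages in $L^1$: Fractional Powers, and Random Sequences Beyond the Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the pointwise ergodic theorem for integrable functions along $\lfloor n^c\rfloor$ for $1<c<285/208=1.370\dots$. We also prove it, almost surely, along the random sequence selected by independent Bernoulli variables of mean $m^{-\alpha}$, for $0<\alpha<2/3$. The previous ranges were $c<7/6$ (Krause--Sun) and $\alpha\le1/2$ (LaVictoire, Burstein--Catani--Krause). In both cases we obtain weak-type $(1,1)$ jump, variation and oscillation inequalities over all times, with no lacunarity restriction. In the other direction, the $L^1$ theorem almost surely fails for random sequences which do not have polynomial growth.
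\end{abstract}
\maketitle

\section{Introduction}

This paper concerns ergodic averages of integrable functions along sparse sets of times. By a \emph{measure-preserving system} $(X,\mu,T)$ we mean a $\sigma$-finite measure space with a measure-preserving map. Given positive integers $a_1<a_2<\cdots$, put
\[ A_Mf:=\frac1M\sum_{n\le M}f\circ T^{a_n}. \]
The sequence is \emph{universally $L^1$-good} if $A_Mf$ converges almost everywhere for every system and every $f\in L^1(X)$.

Rosenblatt and Wierdl \cite{RW} conjectured that no sequence of upper Banach density zero has this property. The squares do not have it \cite{BM}, but Buczolich \cite{Buc} refuted the conjecture, and Christ \cite{C11} later constructed good sequences growing like any integer power. Two natural families have served as test cases.

The first is $a_n=\lfloor n^c\rfloor$, for which convergence in the case $f\in L^p$, $p>1$, goes back to Wierdl \cite{W}. It was shown to be universally $L^1$-good for $1<c<1001/1000$ by Urban and Zienkiewicz \cite{UZ}, for $c<30/29$ by Mirek \cite{M}, and for $c<7/6$ by Krause and Sun \cite{KS}.

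The second is Bourgain's random model \cite{B0}: $X_m$ are independent Bernoulli variables, and
\begin{equation}\label{e:hit}
a_n:=\min\{k:X_1+\dots+X_k=n\}.
\end{equation}
If $\mathbb EX_m=m^{-\alpha}$, then $a_n\approx n^{1/(1-\alpha)}$ almost surely. LaVictoire \cite{L} proved that this sequence is almost surely universally $L^1$-good when $\alpha<1/2$. Burstein, Catani and Krause \cite{BCK} recently reached $\alpha=1/2$. They suggested that their strategy might extend to $\alpha<2/3$, but did not carry this out.

Krause and Sun also quantified the convergence, for $c<7/6$ and $\alpha<1/2$, when $M$ is confined to a lacunary set. They used the following quantities, whose role in ergodic theory originates with Bourgain \cite{B0,B2}.

\begin{definition}\label{d:def}
Let $u=(u_M)$ be a sequence of complex numbers. For $\epsilon>0$, let $\mathcal N_\epsilon(u)$ be the supremum of those $J$ for which there are $s_1<t_1\le s_2<\dots\le s_J<t_J$ with all $|u_{t_i}-u_{s_i}|>\epsilon$. For $r\ge1$ and an increasing sequence $\{M_j\}$, set
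\[ \V^r(u):=\sup_{t_0<t_1<\cdots}\Big(\sum_i|u_{t_i}-u_{t_{i-1}}|^r\Big)^{1/r},\quad
\mathcal O_{\{M_j\}}(u):=\Big(\sum_j\max_{M_j\le M\le M_{j+1}}|u_M-u_{M_j}|^2\Big)^{1/2}. \]
On sequences of functions these act pointwise.
\end{definition}

We enlarge both ranges and remove the lacunarity hypothesis. We begin with the deterministic case.

\begin{theorem}\label{t:det}
Let $a_n=\lfloor n^c\rfloor$ with $1<c<285/208$. There is $C=C(c)$ such that for every measure-preserving system, every $f\in L^1(X)$, all $\epsilon>0$ and $r>2$, and every increasing $\{M_j\}\subset\mathbb N$,
\begin{equation}\label{e:main}
\|\epsilon\mathcal N_\epsilon(A_Mf)^{1/2}\|_{L^{1,\infty}}+\frac{r-2}r\|\V^r(A_Mf)\|_{L^{1,\infty}}+\|\mathcal O_{\{M_j\}}(A_Mf)\|_{L^{1,\infty}}\le C\|f\|_{L^1}.
\end{equation}
Here $M$ ranges over all of $\mathbb N$.
\end{theorem}

In the random case we allow any polynomial growth slower than cubic.

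\begin{theorem}\label{t:ran}
Let $a_n$ be as in \eqref{e:hit}, with $\mathbb EX_m=m^{-\alpha}$ and $0<\alpha<2/3$. Almost surely, the conclusion of Theorem \ref{t:det} holds with a finite constant $C=C(\alpha,\omega)$.
\end{theorem}

\begin{theorem}[Pointwise convergence]\label{t:cor}
The sequences of Theorem \ref{t:det}, and almost surely those of Theorem \ref{t:ran}, are universally $L^1$-good.
\end{theorem}

For $p>1$, Bourgain's theorem allows means as small as $(\log\log m)^{B}/m$, with $B=B(p)$. Our last result shows that at the endpoint polynomial growth is necessary.

\begin{theorem}\label{t:neg}
Let $a_n$ be as in \eqref{e:hit}, where $\sigma_m=\mathbb EX_m$ is nonincreasing, $\sum\sigma_m=\infty$, and
\[ \liminf_{t\to\infty}\frac{\log(\sigma_1+\dots+\sigma_t)}{\log t}=0. \]
Then almost surely $\{a_n\}$ is not universally $L^1$-good.
\end{theorem}

The statement one would most like is the following, and we do not prove it.

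\begin{conj}
Theorem \ref{t:det} holds for every non-integer $c>1$, and Theorem \ref{t:ran} holds for every $\alpha<1$.
\end{conj}

Our exponent $285/208=2-131/208$ comes from Huxley's bound for lattice points under a curve. The range $c<4/3$ needs only van der Corput's classical estimate.

\subsection{Proof Strategy}
We work on $\mathbb Z$. As in \cite{UZ,L,C11,KS}, very large values of $f$ are removed by an exceptional set, and the rest is treated by $\ell^2$ methods in the tradition of Fefferman \cite{Fef} and Christ \cite{C88}. Section \ref{s:CZ} reduces \eqref{e:main}, over all times, to an estimate at a single scale $N$, where our sequence has about $D$ terms. That estimate asks only for some power gain, in a truncated $\ell^2$ norm. The slack is used three times: to handle short variations, to remove the integer part from $\lfloor n^c\rfloor$, and to discard points of high degree in the random case.

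For $\lfloor n^c\rfloor$, the papers \cite{M,KS} expand the indicator of the sequence in a Fourier series and then correlate two such expansions. We instead count the solutions of $n^c-m^c=x+O(1)$ as lattice points between two curves. There should be about $D^{2-c}$ of them, and the error is $O(D^{131/208+\epsilon})$.

In the random case the difficulty is uniformity in $f$. We take from \cite{BCK} the idea of replacing $f$ by a small random sample, so that a union bound becomes affordable; related fingerprint arguments for random Cayley graphs appear in \cite{AP}. Where \cite{BCK} uses symmetrization and matrix concentration, we use a one-sided scalar supermartingale bound, after removing two kinds of high-degree points. The sample has about $N/D^2$ points, and it must be smaller than $D$. This is the source of the condition $\alpha<2/3$.

\section{Preliminaries}

We write $\N$ for any one of $\epsilon\mathcal N_\epsilon^{1/2}$, $\frac{r-2}r\V^r$ (with $r>2$) and $\mathcal O_{\{M_j\}}$. We write $\N'$ for a functional of the same kind, possibly with other parameters. All estimates are uniform in $\epsilon$, $r$ and $\{M_j\}$. From the definitions,
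\begin{equation}\label{e:tri}
\N(u+v)\le2\N'(u)+2\N'(v),\qquad \N(u)\le\V^2(u),\qquad \N(\lambda u)=|\lambda|\N'(u).
\end{equation}
For an interval $J$ of indices, let $\|u\|_J:=\sup_J|u|+\V^2(u|_J)$. Then $\|uv\|_J\le\|u\|_J\|v\|_J$. If intervals $J_l$ partition the index set, then
\begin{equation}\label{e:block}
\V^2(u)^2\lesssim\sum_l\|u\|_{J_l}^2,
\end{equation}
since each $J_l$ contains an endpoint of at most two increments not internal to it.

Let $\mathbb A_sf(x):=\frac1s\sum_{m=1}^sf(x-m)$. We use the $\ell^2$ theory of these averages \cite{B2,JKRW,JSW}, as recorded in \cite[\S2]{KS}:
\begin{equation}\label{e:jones}
\|\N(\mathbb A_sf:s\in\mathbb N)\|_2\lesssim\|f\|_2 .
\end{equation}

\begin{lemma}\label{l:model}
Let $w>0$ be nonincreasing on $\mathbb N$, let $W(t):=\sum_{m\le t}w(m)$, and let $B_tf(x):=W(t)^{-1}\sum_{m\le t}w(m)f(x-m)$. Then $\|\N(B_tf:t\in\mathbb N)\|_2\lesssim\|f\|_2$.
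\end{lemma}
\begin{proof}
Summation by parts gives $B_t=\sum_{s\le t}p_t(s)\mathbb A_s$, where $p_t$ is a probability vector with $p_t(s)=s(w(s)-w(s+1))/W(t)$ for $s<t$. The distribution function of $p_t$ is nonincreasing in $t$. Taking quantiles, $B_t=\int_0^1\mathbb A_{s(t,\theta)}\,d\theta$ with $s(t,\theta)$ nondecreasing in $t$. For $\V^r$ and $\mathcal O$, apply Minkowski's inequality and \eqref{e:jones}.

If $|B_tf-B_{t'}f|>\epsilon$, then $\int_0^1(|\mathbb A_{s(t,\theta)}f-\mathbb A_{s(t',\theta)}f|-\epsilon/2)_+\,d\theta>\epsilon/2$. Summing over jumps,
\[ \frac\epsilon2\,\mathcal N_\epsilon(B_tf)\le\int_{\epsilon/2}^\infty\mathcal N_\tau(\mathbb A_sf)\,d\tau. \]
By \eqref{e:jones}, the right side has $\ell^1$ norm $O(\epsilon^{-1}\|f\|_2^2)$.
\end{proof}

\subsection{Notation}
Norms $\|\cdot\|_p$ are taken on $\mathbb Z$. We set $\tilde g(x):=g(-x)$ and $\psi(t):=t-\lfloor t\rfloor-1/2$, and $|J|$ is the number of integers in $J$. Define
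\[ \|u\|_*:=\Big(\sum_{x\in\mathbb Z}\min\{1,|u(x)|^2\}\Big)^{1/2}. \]
This satisfies the triangle inequality, and $\|u\|_*^2\le\min\{\|u\|_1,\|u\|_2^2\}$.

\subsection{Asymptotic Notation}
The symbols $\lesssim$, $\approx$ and $O(\cdot)$ have their usual meaning. Implicit constants may depend on the sequence $\{a_n\}$, but never on $f$ or on the scale.

\section{Calder\'on--Zygmund Theory}\label{s:CZ}

Fix $0<\gamma<1$ and $S=\{a_1<a_2<\cdots\}\subset\mathbb N$. Let $w(m)$ be a positive constant multiple of $m^{\gamma-1}$, so that $W(t)\approx t^\gamma$. For an interval $I$, put
\[ \E:=\one_S-w,\qquad \E_I:=\E\one_I,\qquad w_I:=w\one_I. \]
From now on $N\ge1$ is a power of two and $D:=N^\gamma$. If $I\subset[N,2N)$, then $w_I$ has supremum and total variation $O(D/N)$. For $1\le L\le D$, call $f\in\ell^1(\mathbb Z)$ \emph{$(N,L)$-spread} if
\[ 0\le f\le D/L,\qquad\text{and}\qquad\sum_Jf\le4|J|\ \text{ for all intervals $J$ with }|J|\ge N/L. \]
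We assume that the following hold for some $0<\eta\le1$.
\begin{enumerate}
\item \textbf{Counting}: $|\sum_{m\le t}\E(m)|\lesssim t^{\gamma-\eta}$ for $t\ge1$.
\item \textbf{Single-Scale Decay}: for every interval $I\subset[N,2N)$ and every $(N,L)$-spread $f$,
\[ \|D^{-1}\E_I*f\|_*^2\lesssim L^{-\eta}\|f\|_1. \]
\end{enumerate}
The second condition is trivial for bounded $N$.

\begin{proposition}\label{p:weak}
Under these hypotheses, the averages $A_Mf(x)=\frac1M\sum_{n\le M}f(x-a_n)$ satisfy $\|\N(A_Mf:M\in\mathbb N)\|_{\ell^{1,\infty}}\lesssim\|f\|_1$.
\end{proposition}
\begin{proof}
By \eqref{e:tri}, it suffices to show, for $f\ge0$, that $\N(A_Mf)\lesssim1$ outside a set of size $O(\|f\|_1)$.

\emph{Step 1: Normalization.} Let
\[ A'_tf(x):=W(t)^{-1}\sum_{m\le t}\one_S(m)f(x-m),\qquad u_M:=M^{-1}-W(a_M)^{-1}. \]
Then $A_Mf-A'_{a_M}f=u_M\sum_{n\le M}f(\cdot-a_n)$. On $J_l=[2^l,2^{l+1})$, Counting gives $|u_M|\lesssim2^{-l(1+\eta)}$, and monotonicity of the two terms gives $\V^1(u)\lesssim2^{-l}$. Hence $\|u\|_{J_l}\lesssim2^{-l(1+\eta/2)}$. The other factor is monotone in $M$, so \eqref{e:block} gives
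\[ \V^2(A_Mf-A'_{a_M}f)\lesssim\sum_{l\ge0}2^{-l\eta/2}A_{2^{l+1}}f. \]
The right side has $\ell^1$ norm $O(\|f\|_1)$. It therefore suffices to treat $\N(A'_tf:t\in\mathbb N)$.

\emph{Step 2: Decomposition.} Let $\kappa(y)$ be the least integer $\kappa\ge0$ such that $f(y)\le2^{\gamma\kappa}$ and $\sum_Qf\le|Q|$ for all dyadic intervals $Q\ni y$ with $|Q|\ge2^\kappa$. Put $f_j:=f\one_{\kappa=j}$. Then
\begin{equation}\label{e:fj}
f_j\le2^{\gamma j},\qquad\sum_Q\sum_{i\le j}f_i\le|Q|\quad\text{for dyadic $Q$ with }|Q|\ge2^j.
\end{equation}
Define
\[ \Omega:=\bigcup_y\big(y+S\cap[1,2^{\kappa(y)})\big). \]
Suppose that $\kappa(y)=j\ge1$. If $f(y)>2^{\gamma(j-1)}$, then $y$ contributes $O(f(y))$ points to $\Omega$. Otherwise $y$ lies in a dyadic $Q$ with $|Q|=2^{j-1}<\sum_Qf$, and its contribution lies in $5Q$. Passing to the maximal such $Q$, we get $|\Omega|\lesssim\|f\|_1$.

Let $\mathbb E_j$ denote averaging over dyadic intervals of length $2^j$. Put $F_j:=\mathbb E_jf_j$ and $F:=\sum_jF_j$. By \eqref{e:fj},
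\[ \|F\|_2^2\le2\sum_j\Big\langle\mathbb E_j\sum_{i\le j}f_i,\ f_j\Big\rangle\le2\|f\|_1. \]
By Lemma \ref{l:model}, $\N(B_tF)\le1$ outside a set of size $O(\|f\|_1)$.

If $x\notin\Omega$ and $m<2^j$, then $\one_S(m)f_j(x-m)=0$. So outside $\Omega$ we have
\begin{equation}\label{e:dec}
A'_tf=B_tF-\sum_{j\ge1}H^j_t+\frac1{W(t)}\sum_{0\le j\le k}G_{k,j}(t),
\end{equation}
where
\begin{align*}
H_t^j(x)&:=\frac1{W(t)}\sum_{m\le t,\ m<2^j}w(m)F_j(x-m),\\
G_{k,j}(t)(x)&:=\sum_{m\le t,\ 2^k\le m<2^{k+1}}\big(\one_S(m)f_j(x-m)-w(m)F_j(x-m)\big).
\end{align*}

\emph{Step 3: The terms $H^j$.} For $t<2^j$ we have $H_t^j=B_tF_j$. Note that
\[ B_{t+1}F_j-B_tF_j=\frac{w(t+1)}{W(t+1)}\big(F_j(\cdot-t-1)-B_tF_j\big), \]
and that $\|F_j(\cdot-h)-F_j\|_1\le2|h|2^{-j}\|f_j\|_1$. So each such increment has $\ell^1$ norm $O(2^{-j}\|f_j\|_1)$. For $t\ge2^j-1$, $H^j_t$ is nonnegative and nonincreasing. Thus $\|\V^1(H^j_t)\|_1\lesssim\|f_j\|_1$, and these bounds sum to $O(\|f\|_1)$.

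\emph{Step 4: The terms $G_{k,j}$.} Set $Z_{k,j}:=2^{-\gamma k}\V^2(G_{k,j}(t):t\ge0)$. We claim that
\begin{equation}\label{e:Z}
\|Z_{k,j}\|_*^2\lesssim2^{-\gamma\eta(k-j)/4}\|f_j\|_1.
\end{equation}
Let $N=2^k$ and $L=2^{\gamma(k-j)}$. By \eqref{e:fj}, both $f_j$ and $F_j$ are $(N,L)$-spread. Cut $[N,2N)$ into $P$ equal intervals $I$, where $P\le L$ is a power of two with $P\approx L^{\eta/4}$.

Split $G_{k,j}(t)$ into the sum over those $I$ contained in $[1,t]$, and a remainder. Bound the first part by its total variation. On each $I$, the remainder has supremum and total variation $O(\one_{S\cap I}*f_j+w_I*F_j)$, by positivity, so we apply \eqref{e:block} to it. Since $\one_{S\cap I}=\E_I+w_I$, we obtain
\[ Z_{k,j}\lesssim\sum_I\frac{|\E_I*f_j|}D+\sum_I\frac{|w_I*(f_j-F_j)|}D+\Big(\sum_I\Big|\frac{w_I*(f_j+F_j)}D\Big|^2\Big)^{1/2}. \]
We estimate the three terms in turn.
\begin{itemize}
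\item By Single-Scale Decay, the first has $\|\cdot\|_*^2\lesssim P^2L^{-\eta}\|f_j\|_1$.
\item The function $f_j-F_j$ has mean zero on dyadic intervals of length $2^j$, and $w_I$ has variation $O(D/N)$. So the second term has $\ell^1$ norm $O(P2^{j-k}\|f_j\|_1)=O(PL^{-1}\|f_j\|_1)$.
\item Each $D^{-1}w_I*(f_j+F_j)$ is $O(1/P)$, and their sum has $\ell^1$ norm $O(\|f_j\|_1)$. So the third term has squared $\ell^2$ norm $O(P^{-1}\|f_j\|_1)$.
\end{itemize}
This proves \eqref{e:Z}.

Since $G_{k,j}(t)=0$ for $t<2^k$, we have
\[ \Big\|\frac1W\sum_jG_{j+i,j}\Big\|_{J_l}\lesssim\sum_{j:\,j+i\le l}2^{-\gamma(l-j-i)}Z_{j+i,j}. \]
By \eqref{e:block} and Young's inequality, the last term of \eqref{e:dec} has $2$-variation
\[ \lesssim\sum_{i\ge0}\Big(\sum_jZ_{j+i,j}^2\Big)^{1/2}. \]
By \eqref{e:Z}, the $i$th summand exceeds $(i+1)^{-2}$ at no more than
\[ (i+1)^4\sum_j\|Z_{j+i,j}\|_*^2\lesssim(i+1)^42^{-\gamma\eta i/4}\|f\|_1 \]
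points. Summing over $i$ and applying \eqref{e:tri} to \eqref{e:dec} finishes the proof.
\end{proof}

\section{Examples}

\subsection{Deterministic Examples}
Let $1<c<285/208$, $\gamma=1/c$, $S=\{\lfloor n^c\rfloor:n\in\mathbb N\}$ and $w(m)=\gamma m^{\gamma-1}$. The partial sums of $\E$ are $O(1)$, so Counting holds. We need two published estimates.

\begin{lemma}\label{l:round}
Let $\phi$ be a smooth real function, and let $J$ be an interval in its domain.
\begin{enumerate}
\item \textup{(van der Corput; see \cite[Chapter 2]{Kr})} If $|\phi''|\approx\lambda$ on $J$, then
\[ \Big|\sum_{k\in J}\psi(\phi(k))\Big|\lesssim|J|\lambda^{1/3}+\lambda^{-1/2}+1. \]
\item \textup{(Huxley \cite[Proposition 3]{Hux})} Let $D^{7/8}\le K\le D$ and $J\subset[K,2K]$. Suppose that on $[K,2K]$
\begin{equation}\label{e:nondeg}
|\phi^{(j)}|\approx DK^{-j}\quad(j=1,2,3),\qquad|\phi'\phi'''-3(\phi'')^2|\approx D^2K^{-4}.
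\end{equation}
Then $|\sum_{k\in J}\psi(\phi(k))|\lesssim_\epsilon(KD)^{131/416+\epsilon}$ for each $\epsilon>0$.
\end{enumerate}
The constants depend on $\phi$ only through those in the hypotheses.
\end{lemma}

Part (2) is a special case of Huxley's result, with $M=K$, $T=KD$ and $T^{7/15}\le M\le T^{1/2}$; see also \cite[\S6]{GJWY}. If \eqref{e:nondeg} holds with $1\le K\le D^{7/8}$, then part (1) gives $O((KD)^{1/3})=O(D^{5/8})$. As $5/8<131/208$, condition \eqref{e:nondeg} implies, for all $1\le K\le D$, that
\begin{equation}\label{e:round}
\Big|\sum_{k\in J}\psi(\phi(k))\Big|\lesssim_\epsilon D^{131/208+\epsilon}.
\end{equation}

Fix a large $N=D^c$, and an interval $I=[p,q)\subset[N,2N)$ with integer endpoints. Put
\[ \mathcal J:=\{n\in\mathbb N:p\le n^c<q\},\qquad\Delta:=D^2/N=D^{2-c},\qquad r(x):=\sum_{m,n\in\mathcal J}(1-|n^c-m^c-x|)_+. \]

\begin{lemma}\label{l:count}
For integers $1\le x\le N$, with $K:=xD/N$,
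\[ |r(x)-w_I*\tilde w_I(x)|\lesssim_\epsilon D^{131/208+\epsilon}+\frac\Delta{1+K}. \]
\end{lemma}
\begin{proof}
Write $n=m+k$. If $K=O(1)$, then only $O(1)$ values $k\ge1$ contribute. For each of them, $(m+k)^c-m^c$ has derivative $\gtrsim1/\Delta$ in $m$. So $r(x)\lesssim\Delta$, and also $w_I*\tilde w_I\lesssim\Delta$. We may thus assume that $K$ is large. We have $r(x)=\int_x^{x+1}\mathcal C(z)\,dz$, where
\[ \mathcal C(z):=\#\{(m,n)\in\mathcal J^2:z-1<n^c-m^c\le z\}. \]
It suffices to prove the estimate with $\mathcal C(z)$ in place of $r(x)$.

\emph{The curves.} For $\zeta\in[z-1,z]$, let $\phi_\zeta$ be the inverse of the decreasing function $g(t):=(\zeta+t^c)^\gamma-t$. With $s:=t^c/(\zeta+t^c)$ and $\beta:=1-\gamma$, we compute
\[ g'=s^\beta-1,\qquad g''=\frac{(c-1)s^\beta(1-s)}t,\qquad g'''=-\frac{2-c+(2c-1)s}t\,g''. \]
Using $1-s^\beta\le\beta s^{\beta-1}(1-s)$, we get
\[ 3(g'')^2-g'g'''\ge\frac{(c+1)s-(2-c)}{cs}\,(g'')^2. \]
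The numerator equals $\frac32(c-1)$ at $s=1/2$. We use only points with $t\approx D$ and $t^c\ge(1-o(1))N$. There $s\ge1/2-o(1)$ and $1-s\approx K/D$, so
\[ g\approx K,\qquad|g^{(j)}|\approx KD^{-j}\ \ (j=1,2,3),\qquad3(g'')^2-g'g'''\approx K^2D^{-4}. \]
The inverse function satisfies
\[ \phi'=\frac1{g'},\quad\phi''=-\frac{g''}{(g')^3},\quad\phi'''=\frac{3(g'')^2-g'g'''}{(g')^5},\quad\phi'\phi'''-3(\phi'')^2=-\frac{g'''}{(g')^5}, \]
so $\phi_\zeta$ obeys the bounds \eqref{e:nondeg} in this region. Moreover, with $t=\phi_\zeta(k)$,
\begin{equation}\label{e:width}
\partial_\zeta\phi_\zeta(k)=\frac{w(\zeta+t^c)}{|g'(t)|}=\frac1{c((t+k)^{c-1}-t^{c-1})}\approx\frac\Delta K.
\end{equation}
This is decreasing in $k$, because $t$ is decreasing in $k$ and $c<2$.

\emph{The count.} The condition $z-1<(m+k)^c-m^c\le z$ means that $\phi_{z-1}(k)<m\le\phi_z(k)$. By \eqref{e:width}, this forces
\[ m^c=\phi_z(k)^c+O(D/K),\qquad(m+k)^c=\phi_z(k)^c+z+O(D/K). \]
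On the other hand, $\phi_z(k)^c$ changes by $\approx N/K$ when $k$ changes by one. So, apart from $O(1)$ values of $k$, each contributing $O(1+\Delta/K)$, the condition $m,m+k\in\mathcal J$ is equivalent to
\[ k\in\mathcal K:=\{k\in\mathbb R:p\le\phi_z(k)^c\le q-z\}. \]
Therefore
\[ \mathcal C(z)=\sum_{k\in\mathcal K}\big(\phi_z(k)-\phi_{z-1}(k)\big)-\sum_{k\in\mathcal K}\big(\psi(\phi_z(k))-\psi(\phi_{z-1}(k))\big)+O(1+\Delta/K). \]
If $\mathcal K$ is nonempty, cover it by $O(1)$ intervals $[K',2K']$ with $K'\approx K$ and $2K'\le\max\mathcal K\le D$. These lie in the region considered above, so \eqref{e:round} bounds the second sum.

By monotonicity, the first sum equals $\int_{z-1}^z\int_{\mathcal K}\partial_\zeta\phi_\zeta(k)\,dk\,d\zeta+O(\Delta/K)$. Substitute $v=\phi_\zeta(k)^c$. By \eqref{e:width}, the inner integral becomes $\int w(v)w(v+\zeta)\,dv$, over an interval whose endpoints are within $O(D/K)$ of $p$ and $q-x$. This is $w_I*\tilde w_I(x)+O((D/N)^2D/K)$, and the error is $O(\Delta/K)$. If $\mathcal K$ is empty, then $w_I*\tilde w_I(x)=O((D/N)^2)$, and the same conclusion holds.
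\end{proof}

\begin{proof}[Verification of Single-Scale Decay]
We remove the integer part by averaging over a shift. For $0\le u\le1$, let
\[ \nu^u:=\sum_{n\in\mathcal J}\delta_{\lfloor n^c-u\rfloor},\qquad\E^u:=\nu^u-w_I, \]
so that $\E^0=\E_I$. Then $\int_0^1\nu^u*\tilde\nu^u\,du=r$. The partial sums of $\E^u$ are $O(1)$, so $\E^u*\tilde w_I=O(D/N)$ by summation by parts. Hence
\[ \mathcal R:=\int_0^1\E^u*\tilde\E^u\,du=r-w_I*\tilde w_I+O(D/N). \]
The function $\mathcal R$ is even and supported in $[-N,N]$, and $\mathcal R(0)\lesssim D$. Since $2-c>131/208$, Lemma \ref{l:count} provides $0<\delta\le1/2$ such that
\[ |\mathcal R(x)|\lesssim\frac{D^2}N\Big(D^{-\delta}+\min\Big\{1,\frac N{D|x|}\Big\}\Big),\qquad x\ne0. \]
For $|x|>NL^{-1/2}$ the bracket is $O(L^{-\delta})$, as $L\le D$. An $(N,L)$-spread $f$ has mass $O(NL^{-1/2})$ on intervals of length $2NL^{-1/2}$, and mass $O(N)$ on intervals of length $2N$. Thus
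\[ \int_0^1\|\E^u*f\|_2^2\,du=\langle\mathcal R*f,f\rangle\lesssim D\|f\|_2^2+D^2L^{-\delta}\|f\|_1\lesssim D^2L^{-\delta}\|f\|_1. \]
So there is $0\le u\le L^{-\delta/2}$ with $\|D^{-1}\E^u*f\|_2^2\lesssim L^{-\delta/2}\|f\|_1$. Finally, Lemma \ref{l:round}(1) gives
\[ \|\E^u-\E^0\|_1\le2\sum_{n\in\mathcal J}\big(u-\psi(n^c)+\psi(n^c-u)\big)\lesssim uD+D^{(c+1)/3}. \]
Therefore $\|D^{-1}\E_I*f\|_*^2\lesssim(L^{-\delta/2}+L^{-(2-c)/3})\|f\|_1$, as required.
\end{proof}

\subsection{Random Examples}
Let $\gamma=1-\alpha>1/3$, $w(m)=m^{-\alpha}$ and $S=\{m:X_m=1\}$. Define $R$ by $N=D^3R^{-18}$. Then $R$ is a fixed positive power of $D$, and $R^9\le D$.

For an interval $I\subset[N,2N)$, a set $E\subset[0,N)$ and $a\in I$, let $\chi_a(E)=1$ if there are $y<y'$ in $E$ with $a-(y'-y)\in S\cap I$. Otherwise let $\chi_a(E)=0$.

\begin{lemma}\label{l:events}
Almost surely, for all large $N$, all intervals $I\subset[N,2N)$ and all $E\subset[0,N)$,
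\begin{align}
\|\widehat{\E_I}\|_{L^\infty(\mathbb T)}^2&\lesssim D\log N,\label{e:E1}\\
\max_{x\ne0}\,\one_{S\cap I}*\tilde\one_{S\cap I}(x)&\lesssim\log N+D^2/N,\label{e:E2}\\
\sum_{a\in S\cap I}\chi_a(E)&\le(1+R^{-1})\sum_{a\in I}w(a)\chi_a(E)+10R|E|\log N.\label{e:E3}
\end{align}
\end{lemma}
\begin{proof}
By Borel--Cantelli, it is enough that each bound fail with probability $O(1/N)$. Estimate \eqref{e:E1} follows from Bernstein's inequality and a union bound over $I$ and an $N^{-3}$-net of $\mathbb T$. For \eqref{e:E2}, split $\sum_bX_bX_{b+x}$ according to the parity of $\lfloor b/x\rfloor$. This gives two sums of independent Bernoulli variables, each of mean $O(D^2/N)$, and Bernstein's inequality applies again.

For \eqref{e:E3}, fix $I$ and $E$, and note that $\chi_a$ depends only on $(X_b)_{b<a}$. With $\theta=\log(1+R^{-1})$,
\[ \mathbb E\big[e^{\theta X_a\chi_a}\mid(X_b)_{b<a}\big]=1+w(a)\chi_a/R\le e^{w(a)\chi_a/R}. \]
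So $\exp(\theta\sum X_a\chi_a-R^{-1}\sum w(a)\chi_a)$ has expectation at most $1$. Since $1/\theta\le R+1$, Markov's inequality shows that \eqref{e:E3} fails with probability at most $N^{-5|E|}$. There are at most $N^2$ intervals and at most $N^s$ sets of size $s\ge1$, so the union bound suffices.
\end{proof}

By \eqref{e:E1} at frequency zero, Counting holds and $|S\cap I|\lesssim D$. By summation by parts, we also have
\begin{equation}\label{e:cross}
\|\E_I*\tilde w_I\|_\infty\lesssim\sqrt{D\log N}\,\frac DN\lesssim\frac{D^2}{RN}.
\end{equation}

\begin{proof}[Verification of Single-Scale Decay]
Fix an outcome as in Lemma \ref{l:events}, and let $N$ be large. Cut $f$ into pieces supported on intervals of length $N$. Their convolutions with $\E_I$ have boundedly overlapping supports. So after a translation we may assume that $f$ is supported in $[0,N)$, with $0\le f\le D/L$ and $\|f\|_1\le4N$. Put
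\[ d(x):=\sum_{a\in S\cap I}f(x-a),\qquad e(z):=\sum_{a\in S\cap I}f(z+a),\qquad\bar d:=w_I*f. \]
Then $\E_I*f=d-\bar d$, $\bar d\lesssim D$ and $\|\bar d\|_2^2\lesssim D^2\|f\|_1$.

\emph{Step 1: Points of high degree.} Let
\[ U:=\{d>RD\},\qquad V:=\{e>D^2R^{-4}\}. \]
On $U$ we have $d\le2\,\E_I*f$, and similarly $e\le2\,\tilde\E_I*f$ on $V$. By Plancherel's theorem and \eqref{e:E1},
\[ \sum_Ud^2+\sum_Ve^2\lesssim D^2\log N\,\|f\|_1. \]
Consequently
\begin{equation}\label{e:UV}
|U|\lesssim\frac{\log N}{R^2}\|f\|_1,\qquad\sum_Ud\lesssim\frac{D\log N}R\|f\|_1,\qquad|V|\lesssim\frac{R^8N\log N}{D^2}.
\end{equation}
The set $V$ is small enough for us to remove the logarithm there. Let $\mathcal T$ be the operator $f\mapsto e|_V$. The matrix of $\mathcal T\mathcal T^*$ is $\one_{S\cap I}*\tilde\one_{S\cap I}(z-z')$, for $z,z'\in V$. By \eqref{e:E2} and \eqref{e:UV}, its row sums are
\[ \lesssim D+R^8\log N\Big(\frac{N\log N}{D^2}+1\Big)\lesssim D. \]
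By Schur's test,
\begin{equation}\label{e:V}
\sum_Ve^2\lesssim D\|f\|_2^2\le D^2L^{-1}\|f\|_1.
\end{equation}

\emph{Step 2: Expanding the square.} For $a\in S\cap I$, let $\Gamma_a$ be the set of pairs $y<y'$ such that
\[ a-(y'-y)\in S\cap I,\qquad y+a\notin U,\qquad y'-a\notin V, \]
and let $\Sigma_a:=\sum_{(y,y')\in\Gamma_a}f(y)f(y')$. Write
\[ \sum_{x\notin U}d(x)^2=\sum_{a,b\in S\cap I}\ \sum_{x\notin U}f(x-a)f(x-b). \]
The terms with $a=b$ contribute $O(D\|f\|_2^2)$. Those with $x-a-b\in V$ contribute at most $\sum_Ve^2$. In the remaining terms with $a>b$, put $y=x-a$ and $y'=x-b$; then $(y,y')\in\Gamma_a$. By \eqref{e:V},
\begin{equation}\label{e:expand}
\sum_{x\notin U}d(x)^2\le2\sum_{a\in S\cap I}\Sigma_a+O(D^2L^{-1}\|f\|_1).
\end{equation}
The definitions of $U$ and $V$ give, for fixed $y$ and for fixed $y'$ respectively,
\begin{equation}\label{e:deg}
\sum_{y':(y,y')\in\Gamma_a}f(y')\le RD,\qquad\sum_{y:(y,y')\in\Gamma_a}f(y)\le D^2R^{-4}.
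\end{equation}
In particular $\Sigma_a\le4RDN$.

\emph{Step 3: Sampling.} Let $\tau:=R^3D^{-2}$, so that $\tau f\le1$. Form a random set $E$ by including each $y$ independently with probability $\tau f(y)$. In this step $S$ is fixed, and $\mathbb E$ refers only to $E$.

Let $\Xi_a$ count the pairs of $\Gamma_a$ with both entries in $E$, so that $\mathbb E\,\Xi_a=\tau^2\Sigma_a$. Two distinct pairs are either disjoint or share exactly one point. By \eqref{e:deg},
\[ \mathbb E\,\Xi_a(\Xi_a-1)\le\tau^2\Sigma_a\big(4\tau^2RDN+2\tau RD+2\tau D^2R^{-4}\big)\lesssim R^{-1}\tau^2\Sigma_a. \]
Here we used $\tau^2RDN=R^7N/D^3\le R^{-1}$; this is where $\alpha<2/3$ is essential. Since $\chi_a(E)\ge\one_{\Xi_a\ge1}\ge\Xi_a-\Xi_a(\Xi_a-1)$, we get
\[ \mathbb E\,\chi_a(E)\ge(1-O(R^{-1}))\,\tau^2\Sigma_a,\qquad a\in S\cap I. \]
In the other direction, the union bound and \eqref{e:cross} give
\[ \sum_{a\in I}w(a)\,\mathbb E\,\chi_a(E)\le\tau^2\sum_{h>0}f*\tilde f(h)\sum_{b\in S\cap I}w_I(b+h)\le\tau^2\Big(\frac12\|\bar d\|_2^2+O\Big(\frac{D^2}R\|f\|_1\Big)\Big). \]
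Inequality \eqref{e:E3} holds for every $E$, so we may take its expectation and divide by $\tau^2$. As $\mathbb E|E|=\tau\|f\|_1$, its last term becomes $10D^2R^{-2}\log N\,\|f\|_1$. We conclude that
\begin{equation}\label{e:light}
2\sum_{a\in S\cap I}\Sigma_a\le\|\bar d\|_2^2+O(D^2R^{-1}\|f\|_1).
\end{equation}

\emph{Step 4: Conclusion.} By \eqref{e:cross} and \eqref{e:UV},
\[ \sum_{x\notin U}d\,\bar d=\|\bar d\|_2^2+\langle\E_I*f,w_I*f\rangle-\sum_Ud\,\bar d=\|\bar d\|_2^2+O\Big(\frac{D^2\log N}R\|f\|_1\Big). \]
Combine this with \eqref{e:expand} and \eqref{e:light}. The terms $\|\bar d\|_2^2$ cancel in the resulting upper bound for $\sum_{x\notin U}(d-\bar d)^2$, and
\[ \|D^{-1}\E_I*f\|_*^2\le|U|+D^{-2}\sum_{x\notin U}(d-\bar d)^2\lesssim\Big(\frac1L+\frac{\log N}R\Big)\|f\|_1. \]
This suffices, because $R$ is a positive power of $D$ and $L\le D$.
\end{proof}

\subsection{Random Examples Without Polynomial Growth}
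The obstruction is the familiar one of adjacent layers in a discrete cube.

\begin{proposition}\label{p:neg}
Under the hypotheses of Theorem \ref{t:neg}, almost surely $f\mapsto\sup_M|A_Mf|$ is not of weak type $(1,1)$ on $\mathbb Z$.
\end{proposition}
\begin{proof}
Fix $J\in\mathbb N$, and put $h=2^{J+1}$ and $W(t)=\sum_{m\le t}\sigma_m$. Choose $t_i\to\infty$ with $W(t_i)=t_i^{o(1)}$. Let $D_i=\lceil2W(t_i)\rceil$, and let $t_i'$ be least with $W(t_i')\ge2^{J+1}D_i$. By the strong law of large numbers, almost surely, for large $i$, we have $a_n\in(t_i,t_i']$ whenever $D_i<n\le2^JD_i$.

Consider relations $\sum_lc_lm_l=0$ among distinct selected points $m_l\in(t_i,t_i']$, with nonzero integer coefficients and $\sum|c_l|\le2h$. The last point is determined by the others, and it is selected with probability at most $\sigma_{t_i}\le W(t_i)/t_i$. So the expected number of relations is $O_J(D_i^{2h}/t_i)$, which tends to zero. Pass to a subsequence and apply Borel--Cantelli. Almost surely there is then $D\ge8$ such that distinct subsets of $\{a_n:D<n\le2^JD\}$ of size at most $h$ have distinct sums.

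For $1\le k\le J$, let $S_k=\{a_n:2^{k-1}D<n\le2^kD\}$. Let $E$ be the set of sums formed from exactly $2^k$ distinct elements of each $S_k$. Define $F_k$ in the same way, but with $2^k+1$ elements from the one set $S_k$. The sets $F_k$ are disjoint, and
\[ \frac{|F_k|}{|E|}=\frac{2^{k-1}D-2^k}{2^k+1}\ge\frac D4. \]
On $F_k$ we have $A_{2^kD}\one_E\ge(2^k+1)/(2^kD)>1/D$. Thus $|\{\sup_MA_M\one_E>1/D\}|\ge JD|E|/4$, and the weak-type constant is at least $J/4$. Since $J$ is arbitrary, the proposition follows.
\end{proof}

\section{Pointwise Convergence}

\begin{proof}[Proof of Theorems \ref{t:det}, \ref{t:ran} and \ref{t:cor}]
We have verified the hypotheses of Proposition \ref{p:weak} for both families, so \eqref{e:main} holds on $\mathbb Z$. We transfer it as in \cite{Cal}.

Fix $M_0$ and $K$. For $x\in X$, let $\varphi_x(-m)=f(T^mx)$ for $0\le m\le K+a_{M_0}$, and let $\varphi_x$ vanish elsewhere. Then $A_Mf(T^lx)=A_M\varphi_x(-l)$ for $M\le M_0$ and $0\le l\le K$. Applying Proposition \ref{p:weak} to $\varphi_x$ and integrating in $x$, we get
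\[ (K+1)\,\mu\{\N(A_Mf:M\le M_0)>\lambda\}\lesssim\lambda^{-1}(K+1+a_{M_0})\|f\|_{L^1(X)}. \]
Let $K\to\infty$, and then $M_0\to\infty$. This gives \eqref{e:main}. In particular $\V^3(A_Mf)<\infty$ almost everywhere, so $A_Mf$ converges almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neg}]
By Conze's principle \cite{Con,RW}, the maximal operator of a universally $L^1$-good sequence is of weak type $(1,1)$ on $\mathbb Z$. Proposition \ref{p:neg} shows that this almost surely fails.
\end{proof}

\end{document}
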